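\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Morse index, action and energy of traveling waves]{Finite Morse index, bounded action and the energy of Gross--Pitaevskii traveling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Morse index and the action can each be used alone to control the energy of Gross--Pitaevskii traveling waves. In dimensions $3$, $4$ and $5$ we consider axially symmetric entire solutions of finite Morse index, with no condition at infinity. After a Galilean transformation, every such solution is a localized wave whose speed does not exceed that of sound, and its energy is finite if the speed is subsonic. The stable ones are plane waves.

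In dimension $2$, without any symmetry, we bound the energy and the Morse index of every finite energy subsonic wave by an explicit function of its action.
\end{abstract}

\maketitle

\section{Introduction}

The Gross--Pitaevskii equation $i\partial_t\Psi=\Delta\Psi+(1-|\Psi|^2)\Psi$ is the basic model of a superfluid. Write $x=(x_1,\tilde x)\in\R\times\R^{d-1}$. A traveling wave of speed $c$ has the form $\Psi=\psi(x_1-ct,\tilde x)$, where
\begin{equation}\label{TW}
ic\,\partial_1\psi+\Delta\psi+(1-|\psi|^2)\psi=0\quad\text{in }\R^d .
\end{equation}
Its energy is
\[
\mE(\psi)=\int_{\R^d}e(\psi),\qquad e(\psi)=\frac12|\nabla\psi|^2+\frac14(1-|\psi|^2)^2 .
\]
Finite energy solutions are critical points of the action $I^c=\mE-c\mathcal P$, where $\mathcal P$ is the momentum. For them a Pohozaev identity gives
\begin{equation}\label{action}
I^c(\psi)=\frac1{d-1}\int_{\R^d}|\nabla_{\tilde x}\psi|^2 ,
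\end{equation}
see \cite{G1} and \cite[Lemma 2.3]{BR}. For any solution, with finite energy or not, the Morse index $\ind(\psi)$ is the supremum of the dimensions of the real subspaces of $C_0^\infty(\R^d,\mathbb C)$ on which
\[
Q(\phi)=\int_{\R^d}|\nabla\phi|^2-c\lan\phi,i\partial_1\phi\ran-(1-|\psi|^2)|\phi|^2+2\lan\psi,\phi\ran^2
\]
is negative definite. Here $\lan z,w\ran=\mathrm{Re}(z\bar w)$. We call $\psi$ \emph{stable} if $\ind(\psi)=0$.

Jones, Putterman and Roberts \cite{JR,JPR} computed planar waves and axially symmetric waves in $\R^3$. They predicted that nonconstant finite energy waves exist exactly for $0<|c|<\sqrt2$. Gravejat excluded $|c|>\sqrt2$, and also $|c|=\sqrt2$ in the plane \cite{G1,G2}. Existence was proved for small speeds in \cite{BS}, for prescribed momentum in \cite{BGS}, and for every subsonic speed in dimension $d\ge3$ by Mari\c s \cite{Ma}.

At a prescribed speed, min-max methods control the action and the Morse index, but not the energy. Bellazzini and Ruiz \cite{BR} found waves of bounded action and index at most one for almost every speed. They showed that the action bounds the energy when $d=3$. When $d=2$ they also needed the index, together with a hypothesis on the vortices. Gui, Lai, Qin and Wei \cite{GLQW} recently obtained planar waves at every subsonic speed by proving that
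\begin{equation}\label{GLQW}
\mE(\psi)\le C\big(I^c(\psi)+\ind(\psi)\big)
\end{equation}
for finite energy solutions in $\R^2$, locally uniformly in $c\in(0,\sqrt2)$. The purpose of this paper is to see what each of the two terms on the right can do alone.

If nothing is assumed at infinity, one has to allow for the Galilean invariance of \eqref{TW}. Let $\lambda>0$ and $\omega\in\R$ satisfy $\omega^2+c\omega+\lambda^2=1$, and define $\tilde\psi$ and $\tilde c$ by
\begin{equation}\label{Gal}
\psi(x)=\lambda e^{i\omega x_1}\tilde\psi(\lambda x),\qquad \tilde c=\frac{c+2\omega}{\lambda}.
\end{equation}
Then $\tilde\psi$ solves \eqref{TW} with speed $\tilde c$, and it has the same index as $\psi$. We call it a \emph{Galilean transform} of $\psi$. We say that $\psi$ is \emph{axially symmetric} if it depends only on $x_1$ and $r=|\tilde x|$. The main result is the following.

\begin{thm}\label{teo:index}
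Let $d\in\{3,4,5\}$ and $c\in\R$. Let $\psi$ be an axially symmetric solution of \eqref{TW} with $\ind(\psi)<\infty$. Then:
\begin{enumerate}
\item Exactly one Galilean transform $\tilde\psi$ of $\psi$ satisfies
\[
|\tilde\psi(x)|\to1\quad\text{and}\quad\nabla\tilde\psi(x)\to0\qquad\text{as }|x|\to\infty .
\]
Its speed satisfies $|\tilde c|\le\sqrt2$.
\item If $|\tilde c|<\sqrt2$, then $\mE(\tilde\psi)<\infty$.
\item If $\psi$ is stable, then $\tilde\psi$ is constant.
\end{enumerate}
\end{thm}

The converse of (2) is elementary and needs no symmetry.

\begin{prop}\label{prop:conv}
Let $d\ge2$ and $c_1<\sqrt2$. There is $C=C(d,c_1)$ such that $\ind(\psi)\le C\mE(\psi)$ for every solution of \eqref{TW} with $|c|\le c_1$.
\end{prop}

Thus, leaving aside the borderline case $|\tilde c|=\sqrt2$, \emph{the axially symmetric solutions of finite Morse index are exactly the Galilean transforms of the axially symmetric subsonic waves of finite energy}. The localization, the boundedness of the vortex set and the bound by the speed of sound all follow from the index.

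The symmetry cannot simply be dropped, since the straight vortex line of degree one is stable \cite{Mi} and has unbounded zero set. For scalar equations, stable axially symmetric solutions in dimension $d\le5$ were classified by Fern\'andez-Real and Ros-Oton \cite{FR}. Finite index solutions of the Allen--Cahn equation are studied in \cite{GWW} under axial symmetry, and in \cite{LWWW} in $\R^3$. There they have infinite energy unless they are constant. For the planar Ginzburg--Landau equation, the recent papers \cite{CWYY,LZ} treat finiteness of the potential energy and stability under the assumption that the modulus tends to one.

The second result concerns the action alone.

\begin{thm}\label{teo:action}
Let $d=2$ and let $\mK\subset(0,\sqrt2)$ be compact. There is $C=C(\mK)$ such that every finite energy solution of \eqref{TW} with $c\in\mK$ satisfies
\[
\mE(\psi)+\ind(\psi)\le\exp\Big(C\big(1+I^c(\psi)\big)^6\Big).
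\]
\end{thm}

Estimate \eqref{GLQW} is sharper when the index is known to be small. Theorem \ref{teo:action} shows that compactness requires no information on the index at all. In particular the finite-bubble decomposition of \cite[Theorem 1.3]{GLQW}, proved there under bounds on both action and index, holds for every sequence of waves with speeds in $\mK$ and bounded action.

Let us describe the main ingredients.

\begin{itemize}
\item For Theorem \ref{teo:index} we test $Q$ on multiples of $\partial_r\psi$. This choice comes from the scalar theory \cite{CC,FR}. It involves no maximum principle, so it applies to systems. With a weight that first grows and then decays, it shows that $\psi$ is one-dimensional at infinity, with a rate.
\item The rate is good enough to make the current converge at infinity. Since a stable one-dimensional solution is determined by its current up to a phase, this selects the Galilean frame. A Fourier multiplier argument in the spirit of \cite{G3} then gives finite energy.
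\item For Theorem \ref{teo:action} we use the two invariants of the one-dimensional equation, which were estimated in \cite{BR} by the Sobolev inequality of $\R^3$. In the plane they obey an anisotropic Sobolev inequality, of the kind used for the KP equation \cite{dBS}. Hence a wave with large energy and bounded action must contain long dark solitons.
\item In \cite{GLQW} such solitons are excluded by their instability. We use instead an identity for $\partial_1\partial_2\mu$, where $\mu\ge0$ is a modified energy density. It shows that the end of a long soliton costs a fixed amount of action at each dyadic scale.
\end{itemize}

These results have limits. We do not know whether the energy is finite in Theorem \ref{teo:index} when $|\tilde c|=\sqrt2$. That theorem gives no uniform bound of the energy by the index, and we prove no analogue of it in the plane. We also do not settle the remaining questions of the Jones--Putterman--Roberts program, such as the continuity of the branch of solutions or the nonexistence of sonic waves in $\R^3$.

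Section 2 contains preliminary facts and the proof of Proposition \ref{prop:conv}. In Section 3 we estimate the radial derivative, and Theorem \ref{teo:index} is proved in Section 4. The planar identities are derived in Section 5 and used in Section 6 to prove Theorem \ref{teo:action}.

\section{Preliminaries}

{\bf Notation:} We write $\eta=1-|\psi|^2$, $e=e(\psi)$ and $j_k=\lan i\psi,\partial_k\psi\ran$. The current is $j=(j_1,\dots,j_d)$, and $\mathbf e_1$ is the first coordinate vector. The letter $C$ denotes constants that may change from line to line.

\begin{lem}\label{lem:bound}
Every solution of \eqref{TW} is smooth. For all $m\ge0$, $1\le k\le d$ and $x\in\R^d$,
\begin{equation}\label{local}
|\nabla^m\psi(x)|\le C_m,\qquad |\nabla^m\partial_k\psi(x)|^2\le C_m\int_{B(x,1)}|\partial_k\psi|^2 ,
\end{equation}
where $C_m$ depends only on $m$, $d$ and an upper bound for $|c|$.
\end{lem}

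The first estimate follows from Farina's bound $|\psi|^2\le1+c^2/4$, valid for all entire solutions \cite{Fa}; see \cite[Lemma 2.1]{BR}. The second is the interior estimate for the elliptic system $L\partial_k\psi=0$, where
\[
L\phi=-\Delta\phi-ic\,\partial_1\phi-\eta\phi+2\lan\psi,\phi\ran\psi .
\]
Note that also $L(i\psi)=0$.

We need two formulas for $Q$. If $Z$ is smooth and $\chi$ is real, Lipschitz and compactly supported, integration by parts gives
\begin{equation}\label{Qchi}
Q(\chi Z)=\int|\nabla\chi|^2|Z|^2+\chi^2\lan LZ,Z\ran .
\end{equation}
Next, let $p,q$ be real and compactly supported in $\{\psi\ne0\}$, and set $v=\frac c2\mathbf e_1+j/|\psi|^2$. Then
\begin{equation}\label{Qpolar}
Q\big(\psi(p+iq)\big)=\int|\psi|^2\Big(|\nabla p|^2+|\nabla q|^2+4p\,v\cdot\nabla q+2|\psi|^2p^2\Big).
\end{equation}
To check this, expand the left side and integrate by parts using
\begin{equation}\label{polar}
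\dv\big(|\psi|^2v\big)=0,\qquad \tfrac12\Delta|\psi|^2=|\nabla\psi|^2+cj_1-\eta|\psi|^2 .
\end{equation}
These are the scalar products of \eqref{TW} with $i\psi$ and with $\psi$.

The next lemma is contained in \cite[Proposition 2.2]{GLQW}, and the threshold is due to Ortega \cite[Appendix]{BR}. We include a short proof.

\begin{lem}\label{lem:1D}
Let $u=u(x_1)$ be a stable solution of \eqref{TW} with $c=0$. Then $u=\sqrt{1-k^2}\,e^{i(kx_1+\alpha)}$ with $\alpha\in\R$ and $k^2\le1/3$.
\end{lem}

\begin{proof}
Testing with $\phi(x_1)\chi(\tilde x/R)$ and letting $R\to\infty$, we see that $Q\ge0$ on the line. So we may take $d=1$.

We claim that a bounded solution of $LZ=0$ which vanishes at a point $t$ is identically zero. Let $Z^+=Z\mathbf 1_{(t,\infty)}$ and $\chi_R=\chi(\cdot/R)$, where $\chi\in C_0^\infty(\R)$ equals $1$ near $0$. As in \eqref{Qchi}, $Q(\chi_RZ^+)=\int|\chi_R'|^2|Z^+|^2\to0$. By the Cauchy--Schwarz inequality for the nonnegative form $Q$, we get $Q(\chi_RZ^+,\phi)\to0$ for every test function $\phi$. For large $R$ this quantity equals $-\lan Z'(t),\phi(t)\ran$. Hence $Z'(t)=0$, and the claim follows.

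The zero solution is unstable, so the claim applied to $Z=iu$ shows that $u$ has no zeros. Since $|u'|^2-\frac12(1-|u|^2)^2$ is constant, $n=|u|^2$ solves
\[
n''=3n^2-4n+\text{const}.
\]
If $n'$ never vanished, the limits of $n$ at $\pm\infty$ would be the two roots of the right side. Then $n$ would be bounded and strictly concave, which is impossible. So $n'(t)=0$ for some $t$, that is, $u'(t)=iku(t)$ with $k\in\R$. The claim applied to $Z=u'-iku$ shows that $u$ is a plane wave, and $n=1-k^2$.

Finally, take $p=-kq'/n$ in \eqref{Qpolar}. This gives
\[
0\le\int\frac{k^2}{n^2}(q'')^2+\Big(1-\frac{2k^2}{n}\Big)(q')^2 .
\]
Dilating $q$, we obtain $2k^2\le n$, that is, $k^2\le1/3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
At a point where $e=0$, the integrand of \eqref{Qpolar} is $|\nabla p|^2+|\nabla q|^2+2cp\,\partial_1q+2p^2$. This is positive definite because $c^2\le c_1^2<2$. Hence there is $\delta>0$ such that, on $\{e\le2\delta\}$, we have $|\psi|\ge1/2$ and the integrand is at least $\delta(|\nabla p|^2+|\nabla q|^2)$.

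Let $\Omega$ be the union of the unit lattice cubes that meet $\{e\ge\delta\}$. Since $e$ is Lipschitz, there are at most $C\mE(\psi)$ of them. Choose smooth functions $\chi_0,\chi_1$ of $e$ with $\chi_0^2+\chi_1^2=1$, such that $\chi_0=0$ on $\{e\le\delta\}$ and $\chi_1=0$ on $\{e\ge2\delta\}$. Then
\[
Q(\phi)=\sum_{l=0}^1\Big(Q(\chi_l\phi)-\int_\Omega|\nabla\chi_l|^2|\phi|^2\Big).
\]
We estimate $Q(\chi_0\phi)$ from its definition, and $Q(\chi_1\phi)$ from \eqref{Qpolar}, discarding the nonnegative integral outside $\Omega$. The result is
\[
Q(\phi)\ge\frac1C\int_\Omega|\nabla\phi|^2-C\int_\Omega|\phi|^2 .
\]
Divide each cube of $\Omega$ into a fixed large number of equal subcubes. By the Poincar\'e inequality, $Q(\phi)\ge0$ if $\phi$ has mean zero on each of them. These are at most $C\mE(\psi)$ linear conditions.
\end{proof}

\section{Decay of the radial derivative}

In this section and the next one, $d$ and $\psi$ are as in Theorem \ref{teo:index}, and constants may depend on $\psi$. A composition of transformations \eqref{Gal} is again of that form, and $\omega=-c/2$ gives speed zero. So we may assume $c=0$. We then write $u$ instead of $\psi$:
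\begin{equation}\label{GL}
\Delta u+(1-|u|^2)u=0\quad\text{in }\R^d .
\end{equation}
There is $R_0\ge1$ such that $Q(\phi)\ge0$ for all $\phi$ supported in $\{|x|\ge R_0\}$. Otherwise there would be infinitely many negative directions with disjoint supports.

\begin{prop}\label{prop:hardy}
The radial derivative $u_r$ satisfies
\begin{equation}\label{weighted}
\int_{\{|x|>2R_0\}}|x|^{3/2}\,\frac{|u_r|^2}{r^2}<\infty .
\end{equation}
If $u$ is stable, then $u_r\equiv0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:bound}, $u_r$ is bounded and Lipschitz, and $|u_r|\le Cr$. Differentiating \eqref{GL} in $r$ gives $Lu_r=-(d-2)r^{-2}u_r$ for $r>0$. We apply \eqref{Qchi} in $\{r>\sigma\}$, where it has a boundary term $O(\sigma^{d-1})$, and let $\sigma\to0$. It follows that
\begin{equation}\label{hardy}
(d-2)\int\chi^2\frac{|u_r|^2}{r^2}\le\int|\nabla\chi|^2|u_r|^2
\end{equation}
for every Lipschitz $\chi$ with compact support in $\{|x|>R_0\}$.

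Since $3\le d\le5$, we can fix $b\ge3/4$ with $\frac{d-2}2<b<\sqrt{d-2}$. For $R>2R_0$ set
\[
w_R=\min\big\{|x|^{3/4},\ R^{3/4+b}|x|^{-b}\big\},\qquad\text{so that}\quad|\nabla w_R|\le b\,\frac{w_R}{|x|}.
\]
Let $\chi$ be the product of $w_R$, a fixed cutoff with transition inside $\{R_0<|x|<2R_0\}$, and a cutoff with transition in $\{T<|x|<2T\}$. The outer cutoff produces an error $O(T^{d-2-2b})$, which tends to zero as $T\to\infty$. Therefore
\[
(d-2)\int_{\{|x|>2R_0\}}w_R^2\frac{|u_r|^2}{r^2}\le b^2\int_{\{|x|>2R_0\}}w_R^2\frac{|u_r|^2}{|x|^2}+C,
\]
where $C$ comes from the inner cutoff and does not depend on $R$. The integral on the right is finite because $2b+2>d$. Since $r\le|x|$ and $b^2<d-2$, it can be absorbed on the left. Letting $R\to\infty$ proves \eqref{weighted}.

If $u$ is stable, we repeat the argument with the weight $\min\{1,|x|^{-b}\}$ and no inner cutoff. Then $C=0$, so $u_r\equiv0$.
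\end{proof}

For $d=3$, estimate \eqref{weighted} does not give finite action. It does, however, fix the value of the current $j_1=\lan iu,\partial_1u\ran$ at infinity.

\begin{lem}\label{lem:current}
There is $j_\infty\in\R$ such that $|u_r(x)|+|j_1(x)-j_\infty|\le C|x|^{-1/9}$ for large $|x|$.
\end{lem}

\begin{proof}
For $k\ge2$ we have $\partial_kj_1=\lan i\partial_ku,\partial_1u\ran+\lan iu,\partial_1\partial_ku\ran$. By \eqref{GL}, $\partial_1j_1=-\sum_{k\ge2}\lan iu,\partial_k^2u\ran$. Since $|\nabla_{\tilde x}u|=|u_r|$, estimate \eqref{local} gives
\begin{equation}\label{gradj}
|u_r(x)|^2+|\nabla j_1(x)|^2\le C\int_{B(x,1)}|u_r|^2 .
\end{equation}
Let $\Pi$ be the $(x_1,x_2)$-plane and $A_R=\{x\in\Pi:R\le|x|\le2R\}$, with $R$ large. The proportion of a sphere $\{y_1=t,\ |\tilde y|=r\}$ lying within distance $1$ of $\Pi$ is at most $C/r$, and $|u_r|$ is constant on that sphere. Integrating \eqref{gradj} over $A_R$ and using \eqref{weighted}, we get
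\begin{equation}\label{meridian}
\int_{A_R}\big(|u_r|^2+|\nabla j_1|^2\big)\,dx_1dx_2\le C\int_{\{R-1<|y|<2R+1\}}\frac{|u_r|^2}{r}\,dy\le CR^{-1/2}.
\end{equation}
As $u_r$ is Lipschitz, this implies $|u_r|^4\le CR^{-1/2}$ on $A_R$. As $\nabla j_1$ is bounded, it also implies $\|\nabla j_1\|_{L^{9/4}(A_R)}\le CR^{-2/9}$. By Morrey's inequality in the planar annulus $A_R$,
\[
\operatorname*{osc}_{A_R}j_1\le CR^{1/9}\|\nabla j_1\|_{L^{9/4}(A_R)}\le CR^{-1/9}.
\]
Summing over dyadic annuli proves the lemma in $\Pi$, and by symmetry in $\R^d$.
\end{proof}

\section{Proof of Theorem \ref{teo:index}}

\subsection{The limit at infinity}
Let $|x_n|\to\infty$. By Lemma \ref{lem:bound}, a subsequence of $u(x_n+\cdot)$ converges in $C^2_{loc}$ to a solution of \eqref{GL}. The limit is stable, because $u$ is stable outside a ball. By Lemma \ref{lem:current} it depends only on $x_1$ and has current $j_\infty$. By Lemma \ref{lem:1D} it is a plane wave whose wave number satisfies
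\[
k(1-k^2)=j_\infty,\qquad k^2\le1/3 .
\]
The function $k(1-k^2)$ is strictly increasing in this range, so $k$ does not depend on the sequence. With $\lambda=\sqrt{1-k^2}$ we conclude that
\[
|u|\to\lambda,\qquad\nabla(e^{-ikx_1}u)\to0\qquad\text{as }|x|\to\infty .
\]
Thus the transform \eqref{Gal} with $\omega=k$, and no other, has the limits required in (1). Its speed is $\tilde c=2k/\sqrt{1-k^2}$. Hence $|\tilde c|\le\sqrt2$, with equality exactly when $k^2=1/3$. This proves (1). Assertion (3) follows from Proposition \ref{prop:hardy} and Lemma \ref{lem:1D}.

\subsection{Finiteness of the energy}
Assume now that $k^2<1/3$. The exterior of a ball is simply connected, so for large $|x|$ we can write
\[
u=\lambda(1+\beta)e^{i(kx_1+\varphi)},
\]
with $\beta,\varphi$ real and $\beta\to0$. We must show that $\beta$, $\nabla\beta$ and $\nabla\varphi$ are square integrable.

\medskip
{\bf Step 1:} $|\beta|+|\nabla\varphi|\le C|x|^{-1/9}$.

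The modulus $\rho=|u|$ solves $\Delta\rho=|j|^2\rho^{-3}+\rho^3-\rho$. By Lemma \ref{lem:current},
\[
\Delta\rho=G(\rho)+O(|x|^{-1/9}),\qquad G(s)=j_\infty^2s^{-3}+s^3-s .
\]
Here $G(\lambda)=0$ and $G'(\lambda)=2-6k^2>0$. Hence, for large $|x|$,
\[
-\Delta\beta+V\beta=O(|x|^{-1/9}),\qquad V(x)\ge1-3k^2 .
\]
The function $|x|^{-1/9}$ is superharmonic, so the maximum principle gives $|\beta|\le C|x|^{-1/9}$. The bound for $\nabla\varphi=j/\rho^2-k\mathbf e_1$ follows.

\medskip
{\bf Step 2:} Improvement of integrability.

Extend $\beta$ and $\varphi$ smoothly to $\R^d$. The equation for $\rho$ and the identity $\dv j=0$ become
\begin{equation}\label{system}
-\Delta\beta+2\lambda^2\beta+2k\,\partial_1\varphi=N_1,\qquad\Delta\varphi+2k\,\partial_1\beta=\dv N_2\qquad\text{in }\R^d,
\end{equation}
where
\begin{equation}\label{quad}
|N_1|+|N_2|\le C\big(\beta^2+|\nabla\varphi|^2\big)+C(1+|x|)^{1-d}.
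\end{equation}
The last term accounts for the compactly supported errors caused by the extension. In the second equation, this error is written as the divergence of its Newtonian field.

By Step 1, the functions $\beta,\nabla\varphi,N_1,N_2$ belong to $L^p$ for $9d<p<\infty$. Let $\mathbb P$ be the multiplier with symbol $\xi\otimes\xi/|\xi|^2$. An $L^p$ field with zero divergence and zero curl vanishes, so
\[
\nabla\varphi=\mathbb P(N_2-2k\beta\,\mathbf e_1).
\]
Inserting this in the first equation of \eqref{system}, we get
\[
\sigma(D)\beta=N_1-2k(\mathbb PN_2)\cdot\mathbf e_1,\qquad
\sigma(\xi)=|\xi|^2+2\lambda^2-4k^2\frac{\xi_1^2}{|\xi|^2}.
\]
Since $\sigma(\xi)\ge|\xi|^2+2-6k^2$, both $\sigma/(1+|\xi|^2)$ and its reciprocal satisfy Mikhlin's condition. Consequently, if $N_1,N_2\in L^q$ for some $q\in[2,\infty)$, then $\beta\in W^{2,q}$ and $\nabla\varphi\in L^q$.

On the other hand, if $\beta,\nabla\varphi\in L^p$, then \eqref{quad} and boundedness give $N_1,N_2\in L^q$ with $q=\max\{2,p/2\}$. Here we use $d\ge3$. After finitely many iterations we reach $q=2$, which proves (2). \qed

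\section{Conservation laws in the plane}

From now on $d=2$, $c\in\mK$, and $\psi$ is a finite energy solution of \eqref{TW}. All constants depend only on $\mK$. We write
\[
\psi_k=\partial_k\psi,\quad\e=\sqrt{2-c^2},\quad\mE=\mE(\psi),\quad A=1+I^c(\psi),\quad F=|\psi_2|+|\nabla\psi_2| .
\]
By Proposition \ref{prop:conv} it suffices to bound $\mE$, and we may assume $\mE\ge1$. From \eqref{action} and \eqref{local},
\begin{equation}\label{F}
\int_{\R^2}F^2\le CA .
\end{equation}
Consider the following functions, all of which belong to $L^2$:
\begin{align*}
g&=j_1-\tfrac c2\eta, & h&=|\psi_1|^2-|\psi_2|^2-\tfrac12\eta^2,\\
T&=2\lan\psi_1,\psi_2\ran+cj_2, & \Lambda&=|\psi_1|^2-|\psi_2|^2+\tfrac12\eta^2+cj_1 .
\end{align*}
For solutions depending only on $x_1$, $g$ and $h$ are the two first integrals. Take the scalar product of \eqref{TW} with $i\psi$, $\psi_1$ and $\psi_2$, and use $2\lan i\psi_1,\psi_2\ran=\partial_1j_2-\partial_2j_1$. This gives the conservation laws
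\begin{equation}\label{laws}
\partial_1g=-\partial_2j_2,\qquad\partial_1h=-2\partial_2\lan\psi_1,\psi_2\ran,\qquad\partial_2\Lambda=\partial_1T .
\end{equation}
The second identity in \eqref{polar} can be written as
\begin{equation}\label{eta}
\frac{\e^2}2\eta-\frac12\Delta\eta=cg+|\nabla\psi|^2+\eta^2 .
\end{equation}
In the definition of $\Lambda$ we substitute $cj_1=cg+\frac{c^2}2\eta$, and eliminate this linear term in $\eta$ by means of \eqref{eta}. We obtain
\begin{equation}\label{key}
\frac{\e^2}2\Lambda=cg+\mu+(c^2-1)|\psi_2|^2+\frac{c^2}4\Delta\eta,
\qquad
\mu:=|\psi_1|^2+\frac{2+c^2}4\eta^2 .
\end{equation}
Note that $\frac12\eta^2\le\mu\le Ce$. The next lemma controls this nonnegative density by the action.

\begin{lem}\label{lem:mixed}
For every $\zeta\in C_0^\infty(\R^2,\R)$,
\[
\Big|\int\mu\,\partial_1\partial_2\zeta\Big|\le C\int F\,|\nabla^2\zeta| .
\]
\end{lem}

\begin{proof}
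Apply $\partial_1\partial_2$ to \eqref{key} and use \eqref{laws}:
\[
\partial_1\partial_2\mu=\frac{\e^2}2\partial_1^2T+c\,\partial_2^2j_2+(1-c^2)\,\partial_1\partial_2|\psi_2|^2-\frac{c^2}4\Delta(\partial_1\partial_2\eta).
\]
Each of $T$, $j_2$, $|\psi_2|^2$ and $\partial_1\partial_2\eta$ is bounded in absolute value by $CF$. It remains to multiply by $\zeta$ and integrate by parts twice.
\end{proof}

\begin{lem}\label{lem:gh}
For all $t>0$ we have $\big|\{|g|+|h|>t\}\big|\le CA^3t^{-6}$. Moreover,
\[
\int g^2\le CA\,\mE^{6/7}.
\]
\end{lem}

\begin{proof}
Let $w(\xi)=|\xi_2|+|\xi_1|/|\xi_2|$. By \eqref{laws}, $|\xi_1/\xi_2|\,|\hat g|=|\widehat{j_2}|$. Since $|j_2|+|\partial_2g|\le CF$, we have $\|w\hat g\|_2^2\le CA$. Also $|\{w\le s\}|\le4s^3$, so that $\int_{\{w\le s\}}w^{-2}\le Cs$. Split $g=g'+g''$, where $g'$ has the frequencies $\{w\le s\}$. Then
\[
\|g'\|_\infty\le C\sqrt{As},\qquad\|g''\|_2^2\le CAs^{-2}.
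\]
Choose $s$ so that the first bound equals $t/2$. Chebyshev's inequality gives $|\{|g|>t\}|\le CA^3t^{-6}$. The same proof applies to $h$.

For the second assertion, \eqref{laws} implies $\hat g\,\overline{\hat\Lambda}=-\widehat{j_2}\,\overline{\hat T}$ almost everywhere. Hence $|\int g\Lambda|=|\int j_2T|\le CA$. By \eqref{laws} we also have $|\nabla g|\le CF$, so
\[
\Big|\int g\,\Delta\eta\Big|\le\|\nabla g\|_2\|\nabla\eta\|_2\le C\sqrt{A\mE}.
\]
Finally, with $t=(A^3/\mE)^{1/7}$,
\[
\int|g|\,e\le t\mE+C\big|\{|g|>t\}\big|\le CA^{3/7}\mE^{6/7}.
\]
We conclude by multiplying \eqref{key} by $g$ and integrating.
\end{proof}

It follows that most of the energy lies near the set where $\eta$ is not small.

\begin{lem}\label{lem:conc}
There is $\delta_0>0$, with $\delta_0<\e^2/2$ for all $c\in\mK$, such that the following holds. If $S=\{|\eta|\ge\delta_0\}$ and $\chi:\R^2\to[0,1]$ is Lipschitz, then
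\[
\int\chi^2e\le C\int_S\chi^2+CA\,\mE^{6/7}+C\|\nabla\chi\|_\infty^2\,\mE .
\]
\end{lem}

\begin{proof}
Multiplying \eqref{eta} by $\chi^2\eta$ and using Young's inequality, we get
\[
\int\chi^2\big(\eta^2+|\nabla\eta|^2\big)\le C\int\big(g^2+\chi^2|\eta|\,e+|\nabla\chi|^2\eta^2\big).
\]
Moreover $|\psi_1|^2=(g+\frac c2\eta)^2+\frac14(\partial_1\eta)^2+\eta|\psi_1|^2$. Together with \eqref{F} and Lemma \ref{lem:gh}, this yields
\[
\int\chi^2e\le C_1\int\chi^2|\eta|\,e+CA\,\mE^{6/7}+C\|\nabla\chi\|_\infty^2\,\mE .
\]
If $\delta_0\le1/(2C_1)$, the part of the first term outside $S$ is absorbed on the left. On $S$ we use the boundedness of $|\eta|e$.
\end{proof}

\section{Proof of Theorem \ref{teo:action}}

\subsection{The structure of $S$}
Since $\eta$ is Lipschitz and belongs to $L^2$, it tends to zero at infinity. So the set
\[
\Gamma=\{\partial_1\eta=0,\ \eta\ge\delta_0\}
\]
is compact. We first show that, apart from a controlled number of defects, it is made of almost vertical curves.

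\begin{lem}\label{lem:graph}
There are $\delta>0$ and $L_0\ge2$ with the following property. Assume that $x\in S$ and that $|g|+|h|+|\psi_2|\le\delta$ in $B(x,1/\delta)$. Then $\Gamma\cap(x+[-L_0,L_0]^2)$ is a $C^1$ graph $y_1=\gamma(y_2)$ over the whole interval $|y_2-x_2|\le L_0$, with $|\gamma'|\le1/10$.
\end{lem}

\begin{proof}
Let $\eta_c(s)=\frac{\e^2}2\operatorname{sech}^2(\e s/2)$. Fix $L_0\ge2$ such that $\eta_c(s)<\delta_0$ for $|s|\ge L_0-1$ and $c\in\mK$.

Suppose the statement fails for a sequence of solutions with $\delta\to0$, and translate them so that $x=0$. A subsequence converges in $C^2_{loc}$ to a solution with speed in $\mK$, for which $\psi_2=0$, $g=h=0$ and $|\eta(0)|\ge\delta_0$. For this limit, \eqref{eta} and the identity $|\psi|^2|\psi_1|^2=j_1^2+\frac14(\partial_1\eta)^2$ become
\[
\eta''=\e^2\eta-3\eta^2,\qquad(\eta')^2=\e^2\eta^2-2\eta^3 .
\]
The bounded nonzero solutions are $\eta=\eta_c(x_1-t)$, and here $|t|<L_0-1$. The derivative of this function vanishes only at $x_1=t$. That zero is simple, and $\eta>\delta_0$ there. By the implicit function theorem the conclusion holds far enough along the sequence, a contradiction.
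\end{proof}

The function $|g|+|h|+|\psi_2|$ is Lipschitz. By \eqref{F} and Lemma \ref{lem:gh}, it exceeds $\delta/2$ on a set of measure at most $CA^3$. Hence the $1/\delta$-neighborhood of the set where it exceeds $\delta$ is covered by at most $CA^3$ closed unit discs. Let $\mB$ be their union, and call their centers \emph{defects}. Lemma \ref{lem:graph} applies at every point of $S\setminus\mB$.

Each component of $\Gamma\setminus\mB$ is therefore a graph $x_1=\gamma(x_2)$, of slope at most $1/10$, over a bounded open interval. The length of this interval is its \emph{height}. Since $\Gamma$ is compact, both endpoints of the graph lie in $\mB$. A component of height at least $1$ will be called a \emph{crest}.

By Lemma \ref{lem:graph}, $\Gamma\setminus\mB$ has bounded length in each unit disc. Each crest has an arc of length at least $1$ within distance $2$ of $\mB$. So the total number of defects and crests is at most an integer $M$ with
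\[
1\le M\le CA^3 .
\]
The components that are not crests lie within distance $2$ of $\mB$. Using Lemma \ref{lem:graph} once more, we see that
\begin{equation}\label{near}
\text{every point of $S$ is within distance $L_0+3$ of a defect or a crest.}
\end{equation}
Let $\ell$ be the largest height of a crest, with $\ell=0$ if there is none. Then $|S|\le CM(1+\ell)$. Lemma \ref{lem:conc} with $\chi=1$ gives
\begin{equation}\label{Eell}
\mE\le CM(1+\ell)+CA\,\mE^{6/7}.
\end{equation}

\subsection{The end of a long crest}

\begin{prop}\label{prop:end}
There are a constant $C_*$ and a positive integer $N\le CA^3$ such that the following holds with $R_*=C_*A\,\mE^{6/7}$. If a crest has height $H\ge2^NR_*$, then there is a crest of height at least $2^{-N}H$ whose upper endpoint is strictly higher.
\end{prop}

\begin{proof}
Place the origin at the upper endpoint of the given crest, and suppose that the conclusion fails. We take $C_*\ge100(L_0+3)$, to be increased below.

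Consider the powers of two $R\in[2^{-N}H,H/2]$. There are at least $N-1$ of them, and they all satisfy $R\ge R_*$. Call $R$ \emph{regular} if no defect and no crest has its distance to the origin in $[R/100,100R]$. At most $14M$ values are not regular. We will show that there is $c_0=c_0(\mK)>0$ such that
\begin{equation}\label{cost}
\int_{\Omega_R}F^2\ge c_0,\qquad\Omega_R=[-2R,2R]^2\setminus[-R,R]^2,
\end{equation}
for every regular $R$. The sets $\Omega_R$ are disjoint, so by \eqref{F} this can happen at most $CA$ times. Choosing $N>14M+CA+1$ then gives a contradiction. Fix a regular $R$.

\medskip
{\bf Step 1:} Every defect or crest that meets $B(0,100R)$ is contained in
\[
\mathcal C=\Big\{x_2\le\frac R{50},\ \ |x_1|\le\frac R{50}+\frac{|x_2|}{10}\Big\}.
\]

By regularity, such a defect or crest meets $B(0,R/100)$. This settles the case of a defect. For a crest, the slope bound gives the second inequality. Its upper endpoint $z$ is within distance $1$ of a defect, so either $|z|\le R/50$ or $|z|\ge99R$. In the first case the crest lies in $\mathcal C$. In the second case, $z_2>-R/100$ and $|z_1|\le R/50+|z_2|/10$ force $z_2\ge80R$. This crest would have height at least $R\ge2^{-N}H$ and would end above the origin, contrary to our assumption.

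\medskip
{\bf Step 2:} Proof of \eqref{cost}.

Let $\theta\in C_0^\infty(-2,2)$ be even, equal to $1$ on $[-1,1]$, and nondecreasing on $(-2,0)$. Define
\[
\zeta(x)=x_1\,\theta(x_1/R)\,\theta(x_2/R).
\]
This function is linear on $[-R,R]^2$, so $|\nabla^2\zeta|\le CR^{-1}\mathbf 1_{\Omega_R}$. By Lemma \ref{lem:mixed},
\begin{equation}\label{upper}
\int\mu\,\partial_1\partial_2\zeta\le C\|F\|_{L^2(\Omega_R)} .
\end{equation}
The function $\partial_1\partial_2\zeta$ vanishes outside $\{|x_1|\le2R,\ R\le|x_2|\le2R\}$. We split this set into $U=[-R,R]\times[-2R,-R]$ and the remainder $W$.

On $U$ we have $\partial_1\partial_2\zeta=R^{-1}\theta'(x_2/R)\ge0$. Since $H\ge2R$, the given crest crosses each line $x_2=t\in(-2R,-R)$ at a point with $|x_1|\le R/5$. There $\eta\ge\delta_0$. As $\eta$ is Lipschitz and $\mu\ge\eta^2/2$, we get $\int_{-R}^R\mu(x_1,t)\,dx_1\ge m_0$ for some $m_0=m_0(\mK)>0$. Therefore
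\[
\int_U\mu\,\partial_1\partial_2\zeta\ge m_0 .
\]

The set $W$ is at distance at least $3R/5$ from $\mathcal C$. By Step 1 and \eqref{near}, it is at distance at least $R/2$ from $S$. Apply Lemma \ref{lem:conc} with a function $\chi$ equal to $1$ on $W$ and to $0$ on $S$, with $|\nabla\chi|\le2/R$. Since $R\ge R_*\ge\mE^{6/7}$,
\[
\int_W\mu\,|\partial_1\partial_2\zeta|\le\frac CR\Big(A\,\mE^{6/7}+\frac{\mE}{R^2}\Big)\le\frac C{C_*}.
\]
We fix $C_*$ so that the right side is at most $m_0/2$. Then the left side of \eqref{upper} is at least $m_0/2$, and \eqref{cost} follows.
\end{proof}

\subsection{Conclusion}
Suppose that $\ell\ge2^{NM}R_*$. Starting from a crest of height $\ell$, we can apply Proposition \ref{prop:end} $M$ times in succession. We obtain $M+1$ crests, each ending strictly higher than the previous one. This is impossible, since there are at most $M$ crests. Hence
\[
\ell\le2^{NM}C_*A\,\mE^{6/7},\qquad NM\le CA^6 .
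\]
Now \eqref{Eell} gives $\mE\le\exp(CA^6)\,\mE^{6/7}$, so $\mE\le\exp(7CA^6)$. The bound on the index follows from Proposition \ref{prop:conv}. \qed

\end{document}
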